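\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathbf D}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Modified Wave Operators without Loss of Regularity\\[2mm]
for the Wave-Schr\"odinger System\\[2mm]
with Nonvanishing Wave Data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct modified wave operators for the Wave-Schr\"odinger system in three space dimensions, for data of any size and with a nonzero asymptotic wave field, without loss of regularity in the weighted spaces $FH^k$. For $1/2<k<3/2$ no support or moment condition is needed. For $3/2\le k<5/2$ we determine exactly which asymptotic states produce solutions in $FH^k$. A state $u_+\in FH^k$ does so if and only if the asymptotic wave velocity has zero integral or the Fourier transform of $u_+$ vanishes on the unit sphere. In particular the upper bound $3/2$ in the unconditional result is optimal.
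\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q40.\\
Key words: long range scattering, Wave-Schr\"odinger system, loss of regularity, $\delta$-shell interaction.

\section{Introduction}

This paper deals with the Cauchy problem at infinite initial time for the Wave-Schr\"odinger (WS) system in $\mathbb R^{3+1}$,
\begin{align}
i\partial_tu&=-\tfrac12\Delta u-Au, \tag{1.1}\\
\Box A&=|u|^2, \tag{1.2}
\end{align}
with $u$ complex and $A$ real. One prescribes an asymptotic state $(u_+,A_+,\dot A_+)$ and looks for a solution, defined for large $t$, with the corresponding asymptotic behaviour. The map from the state to the solution is the modified wave operator. Regularity is measured by the norm of $\widetilde u(t)=U(-t)u(t)$ in $FH^k=\langle x\rangle^{-k}L^2$, where $U(t)=\exp(it\Delta/2)$ and $F$ is the Fourier transform. There is no loss of regularity if $u_+\in FH^k$ implies $\widetilde u(t)\in FH^k$.

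For large data the problem was solved by Ginibre and Velo in three papers \cite{I,II,III}, referred to as I, II and III. In I, $Fu_+$ has to vanish near the unit sphere $\Sigma$. Shimomura \cite{Sh}, working with small data and Ozawa's method \cite{Oz}, avoided this condition by adding a correction to the asymptotic form of $u$, and II and III use that correction for large data. The main result of III gives solutions in $FH^2$ for $u_+\in FH^{k_+}$ with $k_+>3$. It requires smoothness and decay of the wave data, and a low frequency condition which forces
$$Q\equiv\int\dot A_+\,dx$$
to vanish. For small $u_+\in FH^2$, solutions in unweighted spaces were obtained without the last condition in \cite{GVs}.

The closest later work is \cite{GVr}. Extending Nakanishi's method for the Hartree equation \cite{Na}, Ginibre and Velo there remove the loss for $1<k<3/2$, provided that $A_+=\dot A_+=0$. They leave the case of nonzero wave data open, and they point out that their method needs $k>1$. For related large data results see \cite{GVm,LW} (Maxwell-Schr\"odinger), \cite{GVh} (Hartree) and \cite{SW} (nonlinear Schr\"odinger).

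Here we remove the loss for nonzero wave data and we lower the threshold from $k>1$ to $k>1/2$. We also show that a true obstruction appears at $k=3/2$, and we describe it completely for $k<5/2$. This range contains the value $k=2$ of III.

We now describe the setting and the method. Let $\omega=(-\Delta)^{1/2}$, $K(t)=\omega^{-1}\sin\omega t$ and $\dot K(t)=\cos\omega t$. As in III, (1.2) is replaced by
$$A=A_0+\int_t^\infty dt'\,K(t'-t)|u(t')|^2,\qquad A_0=\dot K(t)A_++K(t)\dot A_+ .\eqno(1.3)$$
The wave data are real and belong to the weighted energy space $E^\kappa$ with norm
$$\|\langle x\rangle^\kappa\nabla A_+\|_2+\|\langle x\rangle^\kappa\dot A_+\|_2+\|\langle x\rangle^{\kappa-1}A_+\|_2,\qquad 3/2<\kappa<5/2 .\eqno(1.4)$$
Let $M(t)=\exp(ix^2/2t)$ and $(D(t)f)(x)=(it)^{-3/2}f(x/t)$. The pseudoconformal inversion
$$u(t)=M(t)D(t)\overline w(1/t)\eqno(1.5)$$
turns (1.1), (1.3) into the auxiliary equation
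$$i\partial_tw=-\tfrac12\Delta w-Vw-t^{-1}B_1(|w|^2)w,\eqno(1.6)$$
to be solved near $t=0$. Here $V(t,x)=t^{-2}A_0(1/t,x/t)$ and
$$B_1(\mu)(t)=\int_0^1d\theta\ b_\theta(\mu(\theta t)),\qquad b_\theta(\mu)(x)=(K(1-\theta)\mu)(\theta x).\eqno(1.7)$$
Put $w_+=\overline{Fu_+}$ and $B_+=B_1(|w_+|^2)$. The function $B_+$ does not depend on time. One expects $w\sim t^{iB_+}w_+$, that is $(u,A)\sim(u_a,A_a)$ with
$$u_a(t)=M(t)D(t)\,t^{iB_+}Fu_+,\qquad A_a(t,x)=A_0(t,x)+t^{-1}B_+(x/t).\eqno(1.8)$$

Our starting point is that $V(t)$ has a limit as $t\to0$, namely $V(0)=(4\pi)^{-1}Q\,\delta_\Sigma$, where $\delta_\Sigma$ is surface measure on $\Sigma$. The operator $-\frac12\Delta-V(0)$ is a $\delta$-shell Hamiltonian \cite{AGS}. We therefore do not treat $V$ as a perturbation. We measure regularity with the operators $-\frac12\Delta-V(t)$, and we prove that the part of $w$ lying high in their spectrum has an almost conserved norm, down to $t=0$. The natural spaces for the asymptotic state are then the Sobolev spaces of the $\delta$-shell Hamiltonian:
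$$\HH^k=\begin{cases}H^k,&1/2<k<3/2,\\ \{f\in H^1:\ \Delta f+(2\pi)^{-1}Qf\delta_\Sigma\in H^{k-2}\},&3/2\le k<5/2.\end{cases}\eqno(1.9)$$
For $k\ge3/2$ the proof needs one integration by parts in time. This device comes from adiabatic theory \cite{Ka} and takes the place of Shimomura's correction. Time derivatives were already used to control space derivatives in III. For the nonlinear term we take from \cite{Na,GVr} the idea of gaining a power of $t$ from local conservation of mass. The range $k>1/2$ comes from the positivity of $K(t)$ and the trace theorem on spheres.

The main result is stated in full in Proposition 4.1 and Corollary 4.1. The following is a short version.

\head{Proposition 1.1.}{\it Let $1/2<k<5/2$ and let $(A_+,\dot A_+)\in E^\kappa$ with $\kappa>\max(k,3/2)$.

(1) For every $u_+$ with $Fu_+\in\HH^k$, the system (1.1), (1.3) has a solution on some interval $[T,\infty)$ which behaves as $(u_a,A_a)$ and satisfies $\widetilde u\in\CC([T,\infty),FH^k)$. It is unique among the solutions for which some $FH^a$ norm of $\widetilde u$, $a>1/2$, grows more slowly than any power of $t$.

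(2) Every solution in that class with $\widetilde u(t)\in FH^k$ at one time is obtained in this way.

(3) Let $u_+\in FH^k$. If $k<3/2$, or $Q=0$, or $Fu_+|_\Sigma=0$, there is no loss of regularity. In all other cases $\widetilde u(t)\notin FH^{3/2}$ for every $t\ge T$.}

\medskip
Section 2 contains the notation and the estimates on $V$ and $B_1$. In Section 3 we solve (1.6) with initial time zero and determine the regularity of the solution. In Section 4 we return to $(u,A)$ and compare the result with III and \cite{GVr}.

\section{Notation and preliminary estimates}

We write $\|\cdot\|_r$ for the norm in $L^r(\mathbb R^3)$, $\|\cdot\|=\|\cdot\|_2$, and $|\cdot|_m$ for the norm in $H^m$. The norm of an operator from $H^p$ to $H^q$ is $\|\cdot\|_{p\to q}$, and functions are identified with multiplication operators. We set $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$ and $\ell=\ell(t)=1+|\ln t|$. In Sections 2 and 3, $M$ and $N$ run over $1,2,4,\dots$, and $\sum_MP_M=1$ is a smooth inhomogeneous Littlewood-Paley decomposition.

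The letter $C$, also when used as an exponent, denotes constants that may depend on the exponents, on the wave data and on bounds for the norms occurring in the hypotheses. They never depend on $t$, $M$ or $N$.

We use the standard product and trace inequalities
$$|fg|_{p+q-3/2}\le C|f|_p|g|_q\qquad(p,q<3/2,\ p+q>0),\eqno(2.1)$$
$$\int_{|x-y|=r}|f(x)|^2d\sigma(x)\le C(r\wedge1)^{2s-1}|f|_s^2\qquad(1/2<s<3/2).\eqno(2.2)$$
The latter is uniform in $y$ and $r$. It follows from the homogeneous trace inequality by scaling if $r\le1$, and from a covering by unit balls if $r\ge1$.

From now on $3/2<\kappa<5/2$ and $(A_+,\dot A_+)\in E^\kappa$. We begin with the potential $V$.

\head{Lemma 2.1.}{\it One has $V\in\CC((0,1],H^1)\cap\CC^1((0,1],L^2)$. If $0<p,q<3/2$, $7p+9q>15$ and $9p+7q>15$, then
$$\|V(0)\|_{p\to-q}+\|V(t)\|_{p\to-q}+\|t\dot V(t)\|_{p\to-q}\le C.\eqno(2.3)$$
If $\kappa-1<p<3/2$ and $j$ is an integer with $0\le j\le\kappa$, then
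$$\|\partial_t^j(V(t)-V(0))\|_{p\to p-\kappa-1/2}\le Ct^{\kappa-3/2-j}.\eqno(2.4)$$
The constants are proportional to the norm (1.4).}

\medskip
The conditions for (2.3) hold in a neighbourhood of the open segment $p+q=2$, $1/2<p<3/2$. They also hold for $(p,q)=(1,9/10)$.

\head{Proof.} With $f_t=t^{-3}f(\cdot/t)$ we have
$$\begin{aligned}V&=K(1)(\dot A_+)_t+\dot K(1)\,t(A_+)_t,\\
-t\dot V&=K(1)\nabla\cdot t(x\dot A_+)_t+\dot K(1)\,t(2A_++x\cdot\nabla A_+)_t .\end{aligned}\eqno(2.5)$$
This gives the regularity in $t$. By H\"older's inequality, $\dot A_+,\nabla A_+\in L^1$ and $x\dot A_+,A_+,x\cdot\nabla A_+\in L^{3/2}$. Moreover $\|f_t\|_1=\|f\|_1$ and $\|tf_t\|_{3/2}=\|f\|_{3/2}$.

The kernel of $K(1)$ is $(4\pi)^{-1}\delta_\Sigma$ and that of $\dot K(1)$ is $(4\pi)^{-1}(\delta_\Sigma-\nabla\cdot(x\delta_\Sigma))$. For bounded $g$,
$$|P_M(g\delta_\Sigma)(x)|\le CM\langle M(|x|-1)\rangle^{-4},\eqno(2.6)$$
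and every derivative costs a factor $M$. Hence each of the functions $W=V(0),V(t),t\dot V(t)$ satisfies
$$\|P_MW\|\le CM^{1/2},\qquad\|P_MW\|_\infty\le CM^{5/3}.$$
The first bound follows from the Plancherel and Bernstein inequalities and the second from Young's inequality. Let $M'\le M$. Only frequencies $\le CM$ of $W$ contribute to the operator $P_MWP_{M'}$, so that
$$\|P_MWP_{M'}\|_{0\to0}\le C\big(M^{1/2}M'^{3/2}\wedge M^{5/3}\big)\le CM'^pM^{5/3-7p/9}.$$
We use the adjoint estimate, with $q$ in place of $p$, for $M'>M$. Summation gives (2.3).

Next let $G=(F\dot A_+,F\nabla A_+)\in H^\kappa$. Its second component is continuous and parallel to $\xi$, and so vanishes at $0$. By (2.5),
$$F(V(t)-V(0))(\xi)=|\xi|^{-1}m(\xi)\cdot(G(t\xi)-G(0))$$
with $m$ bounded and independent of $t$. Therefore
$$|\partial_t^j(V(t)-V(0))|_{1-\kappa}\le Ct^{\kappa-3/2-j}\,\big\||\xi|^{j-\kappa}\nabla^j(G-G(0))\big\| .\eqno(2.7)$$
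For $1\le j\le\kappa$ the last norm is at most $C|G|_\kappa$ by Hardy's inequality, because $0\le\kappa-j<3/2$. The case $j=0$ follows from the case $j=1$ by integration along rays. Now (2.4) follows from (2.1). \qed

By (2.3) with $p=q=31/32$, we can fix $c$ such that the form sums
$$L=L(t)=-\tfrac12\Delta-V(t)+c,\qquad0\le t\le1,$$
satisfy $L\ge1-\frac14\Delta$. For $t>0$ the domain of $L$ is $H^2$. We define
$$\|f\|_{m,t}=\|L(t)^{m/2}f\|,\quad R=(L+N^2)^{-1},\quad S=N^2R,\quad\Theta=1-S,\quad\Pi=\Theta^2,$$
and we write $\Pi_N(t)$, etc., when necessary. The spectral theorem gives
$$\|f\|_{m,t}^2\simeq\sum_NN^{2m}\|\Pi_N(t)f\|^2\quad(0<m<4),\eqno(2.8)$$
$$\|L^\alpha R^j\|_{0\to0}\le N^{2\alpha-2j}\quad(0\le\alpha\le j).\eqno(2.9)$$
For a function $B$, the resolvent identity gives
$$[\Theta,B]=R[L,B]S,\quad\dot\Theta=-R\dot VS,\quad\Theta(t)-\Theta(0)=-R(t)(V(t)-V(0))S(0).\eqno(2.10)$$
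The commutator $[L,B]=-\frac12(\Delta B)-\nabla B\cdot\nabla$ does not involve $V$.

\head{Lemma 2.2.}{\it (1) For $|m|<3/2$ one has $\|f\|_{m,t}\simeq|f|_m$, uniformly in $t\in[0,1]$. For $1/2<k<5/2$, the domain of $L(t)^{k/2}$ is $H^k$ if $t>0$ and $\HH^k$ if $t=0$.

(2) Let $1/2<k<5/2$, let $t_n\to t$ in $[0,1]$ and $f_n\to f$ in $L^2$. Assume that the series $\sum_NN^{2k}\|\Pi_N(t_n)f_n\|^2$ converges uniformly in $n$. If $k<3/2$ or $t>0$, then $f_n\to f$ in $H^k$. If $k\ge3/2$, then $L(t_n)f_n\to L(t)f$ in $H^{k-2}$.}

\head{Proof.} (1) The case $m=1$ is clear, and $|m|\le1$ follows by interpolation and duality. For $1<m<3/2$ we then have $\|f\|_{m,t}\simeq|Lf|_{m-2}\le C|f|_m$ by (2.3). Conversely, (2.3) provides $\eta>0$ such that
$$|f|_r\le C(|Lf|_{m-2}+|f|_{r-\eta})\qquad(1\le r\le m),$$
and we iterate this, starting from $|f|_1\le C|Lf|_{-1}$.

It follows that for $3/2\le k<5/2$ the domain of $L^{k/2}$ is $\{f\in H^1:Lf\in H^{k-2}\}$. For $t=0$ this is $\HH^k$. For $t>0$ it is $H^k$, since $V(t)f\in H^{1/2}$ by (2.1).

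(2) Cut the spectrum of $L(t_n)$ at a large fixed value. This splits $f_n$, uniformly in $n$, into a part that is small in $\|\cdot\|_{k,t_n}$ and a part that is bounded in every $\|\cdot\|_{m,t_n}$. If $k<3/2$, the high frequency tails of $f_n$ are therefore uniformly small in $H^k$, and $f_n\to f$ in $H^k$.

If $k\ge3/2$, this applies to every exponent below $3/2$, so that $L(t_n)f_n\to L(t)f$ in $H^{-3/2}$ by (2.4). The same splitting upgrades the convergence to $H^{k-2}$. If in addition $t>0$, then $V(t_n)f_n$ converges in $H^{1/2}$, and so $f_n$ converges in $H^k$. \qed

We equip $\HH^k$ with the norm $\|\cdot\|_{k,0}$, and we use part (1) together with (2.9) without further mention. For instance, (2.4) and (2.10) give
$$\|\Pi_N(t)-\Pi_N(0)\|_{0\to0}\le C(Nt)^{\kappa-3/2}.\eqno(2.11)$$

We turn to the nonlinear term. For $1/2<a<3/2$ put
$$\rho=a-1/2,\qquad\ve=\rho^2(1-\rho)/6,\qquad\gamma=\ve/32 .$$
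Then (2.3) holds for $(p,q)=(a,2-a-\ve)$. Let $X=X_a\subset L^\infty$ be the Banach space with norm
$$\|B\|_X=\sup_MM^\ve[B]_M,\qquad[B]_M=\|P_MB\|_\infty+M^a\|P_MB\|_{a\to0}.$$
Here $P_MB$ is a function, acting by multiplication. Multiplier norms are translation invariant, so convolution with an $L^1$ function is bounded for them.

\head{Lemma 2.3.}{\it Let $\mu(t)={\rm Re}\,\overline f(t)g(t)$, where $|f(t)|_a|g(t)|_a\le d\,t^\alpha$ on $(0,\tau]$ and $\alpha\ge-\gamma$. Then
$$\|B_1(\mu)(t)\|_X\le Cd\,t^\alpha,\qquad\|B_1(\mu)(t)\|_{a\to0}\le C\sup_{t'\le t}\|f(t')\|\,|g(t')|_a .\eqno(2.12)$$
If in addition $|\mu(t)|_{-3}\le d\,t^{\alpha+1}$, then
$$\|B_1(\mu)(t)\|_X\le Cd\,t^{\alpha+4\gamma}.\eqno(2.13)$$
If $f,g\in\CC((0,\tau],H^a)$, then $B_1(\mu)\in\CC((0,\tau],X)$.}

\head{Proof.} We first estimate $b_\theta$ for fixed $f$ and $g$. Let $s=(1+\rho)/2$ and $\beta=(\theta(1-\theta))^{\rho/2-1}$. Since $K(r)$ is $r$ times the mean over a sphere of radius $r$, (2.2) gives
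$$\|b_\theta(|g|^2)\|_\infty\le C(1-\theta)^{\rho-1}|g|_s^2 .$$
With $r=(1-\theta)/\theta$, a change of variables and (2.2) also give
$$\int b_\theta(|f|^2)|h|^2dx=\theta^{-2}\int|f(y)|^2(K(r)|h|^2)(y/\theta)\,dy\le C\theta^{-1}(1-\theta)^{\rho-1}\|f\|^2|h|_s^2 .$$
The kernel of $b_\theta$ is positive, so that $|b_\theta(\mu)|^2\le b_\theta(|f|^2)\,b_\theta(|g|^2)$. Hence
$$\|b_\theta(\mu)\|_\infty\le C\beta|f|_s|g|_s,\qquad\|b_\theta(\mu)\|_{s\to0}\le C\beta\|f\|\,|g|_s .\eqno(2.14)$$
This proves the second estimate in (2.12).

Let $M\ge2$. The operator $b_\theta$ multiplies frequencies by $\theta\le1$. The product of the parts of $f$ and $g$ with frequency $\le M/8$ therefore does not contribute to $P_Mb_\theta(\mu)$. We apply (2.14) to the remaining terms, and in its second estimate we put the factor of high frequency in $L^2$. For $|f|_a|g|_a=1$ this gives
$$\|P_Mb_\theta(\mu)\|_\infty\le C\beta M^{-\rho/2},\qquad\|P_Mb_\theta(\mu)\|_{s\to0}\le C\beta M^{-a}.$$
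On the other hand, by (2.1),
$$\|P_Mb_\theta(\mu)\|_{2\to0}\le C\|P_Mb_\theta(\mu)\|\le C\theta^{-3/2}(M/\theta)^{1/2-2a}|\mu|_{2a-3/2}\le C\beta M^{-a-\rho}.$$
We interpolate between $H^s$ and $H^2$. Since $(a-s)/(2-s)\ge\rho/3$, we obtain
$$[b_\theta(\mu)]_M\le C\beta M^{-2\ve}|f|_a|g|_a .\eqno(2.15)$$
For $M=1$ this follows directly from (2.14). Integration in $\theta$ gives the first estimate in (2.12), and dominated convergence gives the continuity.

Finally, Bernstein's inequality gives $[b_\theta(\mu)]_M\le C(M/\theta)^6|\mu|_{-3}$. Take the geometric mean of this bound and (2.15), with weights $4\gamma$ and $1-4\gamma$. The result is
$$[b_\theta(\mu(\theta t))]_M\le Cd\,t^{\alpha+4\gamma}M^{-\ve}\beta\,\theta^{-21\gamma}.$$
This is integrable in $\theta$ because $21\gamma<\rho/2$, and (2.13) follows. \qed

\head{Lemma 2.4.}{\it Let $0\le m\le a$, let $B\in X$ be real, and let $Z=\Theta$ or $Z=\Pi$. Then, uniformly in $t$,
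$$\|[Z,B]\|_{m\to0}\le CN^{-m-\ve}\|B\|_X,\qquad\|t\dot Z\|_{m\to0}\le CN^{-m-\ve},\eqno(2.16)$$
$$\|B\|_{m\to m}\le C\|B\|_X,\qquad\|e^{iB}\|_{m\to m}+N^{m+\ve}\|[\Pi,e^{iB}]\|_{m\to0}\le C(1+\|B\|_X)^C.\eqno(2.17)$$}

\head{Proof.} As $\Theta$ is bounded on $H^m$, it suffices to prove (2.16) for $Z=\Theta$, and we may take $\|B\|_X=1$. By interpolation,
$$\|\nabla^jP_MB\|_{r\to0}\le CM^{j-r-\ve}\qquad(0\le r\le a).$$
For $M>N$ we estimate the two terms of $[\Theta,P_MB]$ separately, which gives $CM^{-m-\ve}$. For $M\le N$ we use (2.10). With $n=m\vee1$,
$$\begin{aligned}\|[\Theta,P_MB]f\|&\le CN^{-2}\big(M^{2-m-\ve}|Sf|_m+M^{2-n-\ve}|Sf|_n\big)\\
&\le CN^{-m-\ve}(M/N)^{2-n-\ve}|f|_m .\end{aligned}$$
Summation over $M$ gives the first estimate in (2.16). The second follows from
$$\|t\dot\Theta f\|\le\|R\|_{a+\ve-2\to0}\,\|t\dot V\|_{a\to a+\ve-2}\,|Sf|_a\le CN^{-a-\ve}N^{a-m}|f|_m .$$

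The bound on $\|B\|_{m\to m}$ follows from (2.8) and (2.16). Suppose that the bound on $\|e^{iB}\|_{m\to m}$ holds for some $m$ and all real $B$, as it does for $m=0$. The identity
$$[\Pi,e^{iB}]=i\int_0^1d\lambda\ e^{i(1-\lambda)B}[\Pi,B]e^{i\lambda B}$$
then gives the commutator bound in (2.17) for that $m$. By (2.8), the bound on $e^{iB}$ extends to all exponents up to $(m+\ve/2)\wedge a$. Finitely many steps complete the proof. \qed

\section{Cauchy problem at zero for the auxiliary equation}

We first consider the linear equation
$$i\partial_tw=H(t)w,\qquad H(t)=L(t)-c-t^{-1}B(t),\eqno(3.1)$$
on $I=(0,\tau]$, $\tau\le1$, for a given real $B\in\CC(I,X)$. The self-adjoint operators $L(t)$, $t>0$, have the common domain $H^2$ and are $\mathcal C^1$ in $t$ as maps from $H^2$ to $L^2$. They therefore generate a unitary propagator \cite[Section X.12]{RS}, and the last term of $H$ is a bounded perturbation. Let $\UU(t,t')$ be the propagator of (3.1).

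For a family of operators $Z(t)$, put $\DD Z=\dot Z+i[H,Z]$. If $w$ solves (3.1), then $(i\partial_t-H)Zw=i(\DD Z)w$, and Duhamel's formula gives
$$\big|\,\|Z(t)w(t)\|-\|Z(t')w(t')\|\,\big|\le\Big|\int_{t'}^tds\,\|(\DD Z)w(s)\|\Big| .\eqno(3.2)$$
Each $Z$ used below is a constant plus a $\mathcal C^1$ family of maps from $H^{-2}$ to $L^2$. Hence (3.2) is valid for all $L^2$ solutions.

\head{Proposition 3.1.}{\it Let $1/2<a<3/2$ and $B=B_*+\widetilde B$, where $B_*$ is independent of $t$ and $\|B_*\|_X+t^{-2\gamma}\|\widetilde B(t)\|_X$ is bounded on $I$. Put
$$\Phi(t)=B_*\ln t+\int_0^tds\,s^{-1}\widetilde B(s).$$
Then for $0<t'\le t\le\tau$ and $f\in H^a$,
$$\|\UU(t,t')\|_{a\to a}\le C\ell(t')^C,\eqno(3.3)$$
$$\|\UU(t,t')e^{i\Phi(t')}f-e^{i\Phi(t)}f\|\le Ct^{a/2}\ell(t)^C|f|_a .\eqno(3.4)$$
There is a unique solution $w$ of (3.1) with $\|w(t)-e^{i\Phi(t)}f\|\to0$ as $t\to0$. It belongs to $\CC(I,H^a)$ and satisfies
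$$\|w(t)-e^{i\Phi(t)}f\|\le Ct^{a/2}\ell^C|f|_a,\qquad|w(t)|_a\le C\ell^C|f|_a,\eqno(3.5)$$
$$\big|\,\|\Pi_N(t)w(t)\|-\|\Pi_N(0)f\|\,\big|\le CN^{-a-\ve/2}\ell^C|f|_a .\eqno(3.6)$$
The constants do not depend on $\tau$.}

\head{Proof.} By (3.2) and (2.16), every solution satisfies
$$\big|\,\|\Pi(t)w(t)\|-\|\Pi(t')w(t')\|\,\big|\le CN^{-m-\ve}\int_{t'}^tds\,s^{-1}|w(s)|_m\eqno(3.7)$$
for $0\le m\le a$. Together with (2.8), this gives (3.3) by induction on $m$ in steps of $\ve/2$, starting from unitarity.

To prove (3.4), assume first that $t/2\le t'\le t$, and choose $N\simeq t^{-1/2}$. Let $g(s)=e^{i\Phi(s)}f$, so that $|g(s)|_a\le C\ell^C|f|_a$ by (2.17). Since $\dot\Phi=s^{-1}B$,
$$(i\partial_s-H)Sg=-i(\DD\Theta)g-N^2\Theta g+cSg .$$
Also $g-Sg=\Theta g$. By Duhamel's formula, the left side of (3.4) is at most
$$C\sup_{t/2\le s\le t}\big(\|\Theta g\|+\|s\dot\Theta g\|+\|[\Theta,B]g\|+s\|g\|\big).\eqno(3.8)$$
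By (2.16) this is at most $CN^{-a}\ell^C|f|_a$. The general case of (3.4) follows by unitarity and summation over dyadic intervals. Consequently the limit
$$w(t)=\lim_{t'\to0}\UU(t,t')e^{i\Phi(t')}f$$
exists in $L^2$ and satisfies the first estimate in (3.5). Uniqueness follows from unitarity.

Given $t$ and $N$, now take $t'=t\wedge N^{-J}$ with $J$ large and fixed. By (2.11) and the estimate just proved,
$$\big|\,\|\Pi(t')w(t')\|-\|\Pi(0)f\|\,\big|\le CN^{-3}|f|_a+\|[\Pi(0),e^{i\Phi(t')}]f\| .\eqno(3.9)$$
Suppose that $|w(t)|_m\le C\ell^C|f|_a$ for some $m\in[0,a]$, as is the case for $m=0$. We add (3.7) and (3.9), and use (2.17) and $\ell(t')\le\ell(t)+J\ln N$. This gives (3.6) with $N^{-m-\ve/2}$ on the right. By (2.8), the assumed bound then holds for $(m+\ve/4)\wedge a$. After finitely many steps we obtain (3.5) and (3.6). Continuity in $H^a$ follows from (3.6) and Lemma 2.2. \qed

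We now solve the nonlinear equation. A solution $w$ of (1.6) on $I$ is called {\it slowly growing in $H^a$} if $w\in\CC(I,H^a)$ and $|w(t)|_a=O(t^{-\eta})$ for every $\eta>0$. It is called {\it slowly growing} if this holds for some $a>1/2$. The condition at zero is
$$t^{-iB_+}w(t)\to w_+\ \hbox{ in }L^2\ \hbox{ as }t\to0,\qquad B_+=B_1(|w_+|^2).\eqno(3.10)$$

\head{Proposition 3.2.}{\it Let $1/2<a<3/2$.

(1) For $w_+$ in any bounded subset of $H^a$, there is a common $\tau>0$ such that (1.6), (3.10) has a solution on $(0,\tau]$ which is slowly growing in $H^a$. The map $w_+\mapsto w(t)$ is continuous in $H^a$.

(2) Let $w$ be slowly growing in $H^a$ on some interval $I$ and satisfy (3.10) with $w_+\in H^a$. Then $B=B_1(|w|^2)$ satisfies the hypothesis of Proposition 3.1 with $B_*=B_+$, and $w$ is the solution given there for $f=w_+$. There is at most one such $w$ on $I$.

(3) Every solution which is slowly growing in $H^a$ satisfies (3.10) for a unique $w_+$, and $w_+\in H^{a'}$ for all $a'<a$.}

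\head{Proof.} Let $w,w'\in\CC(I,H^a)$ solve equations of the form (3.1), possibly with different potentials. The potential terms lie in $\CC(I,L^2)$, so mollification justifies the identity $\partial_t|w|^2=-\nabla\cdot{\rm Im}\,\overline w\nabla w$. Since $H^2$ functions are multipliers on $H^{1/2}$, it follows that
$$\big|\partial_t(|w|^2-|w'|^2)\big|_{-3}\le C|w-w'|_a\,(|w|_a+|w'|_a).\eqno(3.11)$$
The choice $w'=0$ is allowed.

(1) By Lemma 2.3, $B_+\in X$. Let $\mathcal B$ be the set of real $\widetilde B\in\CC(I,X)$ with $\sup_It^{-2\gamma}\|\widetilde B(t)\|_X\le1$, with the distance defined by that norm. For $\widetilde B\in\mathcal B$, let $w$ be given by Proposition 3.1 with $B_*=B_+$ and $f=w_+$. Define
$$\mathcal T\widetilde B=B_1(|w|^2-|w_+|^2).$$
We have $|w(t)|^2\to|w_+|^2$ in $L^1$ and $|w|^2-|w_+|^2={\rm Re}\,\overline{(w-w_+)}(w+w_+)$. By (3.5) and (3.11), we may apply (2.13) with $\alpha=-\gamma$, so that
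$$\|\mathcal T\widetilde B(t)\|_X\le Ct^{3\gamma}.\eqno(3.12)$$
Let $\widetilde B,\widetilde B'\in\mathcal B$ be at distance $d$. Then $\|w(t)-w'(t)\|\to0$ as $t\to0$, and therefore
$$w(t)-w'(t)=i\int_0^tds\,s^{-1}\UU(t,s)(\widetilde B-\widetilde B')(s)\,w'(s).\eqno(3.13)$$
By (2.17), (3.3) and (3.5), $|w(t)-w'(t)|_a\le Cd\,t^{2\gamma}\ell^C$. By (3.11) and (2.13) with $\alpha=\gamma$,
$$\|\mathcal T\widetilde B(t)-\mathcal T\widetilde B'(t)\|_X\le Cd\,t^{5\gamma}.$$
Thus $\mathcal T$ is a contraction of $\mathcal B$ for small $\tau$. Its fixed point gives the required solution.

For continuity, fix $\widetilde B$. The function $\UU(t,t')e^{i\Phi(t')}w_+\in L^2$ depends continuously on $w_+\in H^a$, and by (3.5) it converges as $t'\to0$ uniformly for bounded $w_+$. By (3.6) and Lemma 2.2, $w(t)\in H^a$ depends continuously on $w_+$, locally uniformly in $t$. By (2.15), dominated convergence and (3.12), so does $\mathcal T\widetilde B\in\mathcal B$. The contraction is uniform, so its fixed point is continuous in $w_+$. By (3.13), so is the solution.

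(2) The proof of (3.12) uses only slow growth and the convergence $|w(t)|^2\to|w_+|^2$. Hence $\|B(t)-B_+\|_X\le Ct^{3\gamma}$, which gives the first assertion. On a sufficiently short interval $B-B_+$ is then the fixed point of $\mathcal T$, so two solutions agree near zero. They agree on all of $I$ by (3.13), (2.12) with $\alpha=0$ and Gronwall's inequality.

(3) Apply (3.11) and (2.13) to $\mu(t)=|w(t)|^2-|w(\lambda t)|^2$ with $1/2\le\lambda\le1$. For $B=B_1(|w|^2)$ we obtain $\|B(t)-B(\lambda t)\|_X\le Ct^{3\gamma}$. Hence $B(t)=B_*+O(t^{3\gamma})$ in $X$ for some $B_*$.

Let $f(t)=e^{-i\Phi(t)}w(t)$. By (2.17), and by (3.4) applied to $f(t')$, we have for every $\eta>0$
$$|f(t)|_a\le C_\eta t^{-\eta},\qquad\|f(t)-f(t')\|\le C_\eta t^{a/2-\eta}\quad(t/2\le t'\le t).$$
By interpolation, $f(t)$ has a limit $w_+$ in $H^{a'}$ for each $a'<a$. Then $|w(t)|^2\to|w_+|^2$, and the proof of (3.12) with $a'$ in place of $a$ shows that $B_*=B_+$. This proves (3.10). Finally, (3.10) determines $|w_+|$, hence $B_+$, hence $w_+$. \qed

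The next proposition is the central step.

\head{Proposition 3.3.}{\it Let $1/2<k<\kappa$. Let $w$ be a slowly growing solution of (1.6) on $I$, and let $w_+$ be defined by (3.10). The following are equivalent:

(i) $w_+\in\HH^k$;\quad (ii) $w(t)\in H^k$ for some $t\in I$;\quad (iii) $w\in\CC(I,H^k)$.

\noindent If they hold, then $\|w(t)\|_{k,t}\le C\ell^C$ and, for some $\delta>0$,
$$\big|\,\|\Pi_N(t)w(t)\|-\|\Pi_N(0)w_+\|\,\big|+\|[\Pi_N(t),t^{-iB_+}]w(t)\|\le CN^{-k-\delta}\ell^C.\eqno(3.14)_k$$
For the solutions of Proposition 3.2, part (1), the constants are uniform on bounded subsets of $\HH^k$.}

\head{Proof.} Assume (i) or (ii). Let $P(m)$ be the statement that $w_+\in\HH^m$, $w\in\CC(I,H^m)$ and $\|w(t)\|_{m,t}\le C\ell^C$. By Proposition 3.2, $P(m)$ holds for $m$ close to $1/2$. We have to prove $P(k)$ and $(3.14)_k$.

By (2.8) and Lemma 2.2, $(3.14)_m$ together with (i) or (ii) implies $P((m+\delta/2)\wedge k)$. Conversely, for $m<3/2$, $P(m)$ implies $(3.14)_m$ with $\delta=\ve/2$. This follows from Proposition 3.2, part (2), from (3.6) and from (2.17), all with $a=m$. Since $\ve$ is a positive continuous function of $a$, we obtain $P(m)$ for every $m\le k$ with $m<3/2$. This settles the case $k<3/2$.

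Let now $k\ge3/2$. Put $\kappa_1=\kappa\vee2$ and $p=3/2-\eta$, where
$$0<\eta\le1/20,\qquad k+4\eta\le\kappa,\qquad\kappa_1+\eta<5/2 .$$
It suffices to show that for $1\le m\le k$, $P(m)$ implies $(3.14)_m$ with $\delta=\eta$.

\medskip\noindent{\it Step 1. Commutators with the long range terms.}
For $r\ge0$ one has $\|\omega^{r+1}b_\theta(\mu)\|\le\theta^{r-1/2}\|\omega^r\mu\|$. Since $P(r)$ holds for all $r<3/2$, (2.1) gives $|\nabla B(t)|_r+|\nabla B_+|_r\le C\ell^C$ for all such $r$. Let $E$ be one of the functions $B(t)$, $e^{i\Phi(t)}$, $t^{-iB_+}$. By (2.17), we also have $|\nabla E|_r\le C\ell^C$. Using (2.1) again,
$$\|[L,E]\|_{1\to-9/10}+\|[L,E]\|_{p\to k+2\eta-2}\le C\ell(t)^C.\eqno(3.15)$$
By (2.10), $[\Pi,E]=R[L,E]S\Theta+LR^2[L,E]S$. At any time $s\in[0,1]$,
$$\begin{gathered}|\Theta f|_1\le CN^{1-m}\|f\|_{m,s},\qquad\|R\|_{-9/10\to0}\le CN^{-11/10},\\
\|LR^2\|_{r-2\to0}\le CN^{-r}\quad(1/2<r<5/2).\end{gathered}\eqno(3.16)$$
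Therefore
$$\|[\Pi_N(s),E]f\|\le CN^{-m-2\eta}\ell(t)^C\big(\|f\|_{m,s}+|f|_p\big).\eqno(3.17)$$

\medskip\noindent{\it Step 2. Reduction to one term.}
Call a term {\it negligible} if its $L^2$ norm is at most $Ct^{-1}N^{-m-2\eta}\ell^C$. We have
$$\DD\Pi=it^{-1}[\Pi,B]-R\dot VS\Theta-LR^2\dot VS .$$
When applied to $w$, the first term is negligible by (3.17), and the second by (2.3) and (3.16).

For the third term we split $V=V_1+V_2$. If $\kappa\ge2$, take $V_2=0$. If $\kappa<2$, let $V_1$ be generated by the data $\chi(x/N)(A_+,\dot A_+)$, where $\chi\in\CC_0^\infty$ equals $1$ near $0$. In both cases the data of $V_1$ are $O(1)$ in $E^\kappa$ and $O(N^{\kappa_1-\kappa})$ in $E^{\kappa_1}$. The data of $V_2$ are $O(N^{3/2+\eta-\kappa})$ in $E^{3/2+\eta}$. By (2.3) and (3.16),
$$\|LR^2\dot V_2Sw\|\le Ct^{-1}N^{-p}N^{3/2+\eta-\kappa}|w|_p=Ct^{-1}N^{2\eta-\kappa}|w|_p,$$
which is negligible. Hence
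$$(\DD\Pi)w=-LYw+\hbox{negligible terms},\qquad Y=R^2\dot V_1S .\eqno(3.18)$$

\medskip\noindent{\it Step 3. Integration by parts in time.}
Let $\nu=\kappa_1-3/2\in[1/2,1)$ and $q=\kappa_1-1+\eta\in(1,3/2)$. By (2.4),
$$\|\partial_t^jV_1\|_{p\to-q}\le CN^{\kappa_1-\kappa}t^{\nu-j},\qquad j=1,2 .$$
Furthermore $\dot R=R\dot VR$ and $\dot S=R\dot VS$. By (2.3), $t\dot VR$ is bounded on $H^{-q}$ and $tR\dot V$ is bounded on $H^p$. Since $\|R\|_{-q\to-q}\le CN^{-2}$ and $\|R\|_{-q\to0}\le CN^{q-2}$, we obtain
$$\|Y\|_{p\to0}+\|t\dot Y\|_{p\to0}+N^{-2}\|LY\|_{p\to0}\le CN^{\eta-\kappa}(N^2t)^{\nu-1}.\eqno(3.19)$$

For $t\le N^{-2}$ we use (3.2) with $Z=\Pi$. Since $\nu>0$, the integral of $\|LY\|_{p\to0}$ over that range is at most $CN^{\eta-\kappa}$.

For $t\ge N^{-2}$ we use (3.2) with $Z=\Pi-iY$. Since $YL=SR\dot V_1\Theta$,
$$\DD(\Pi-iY)=(\DD\Pi+LY)-SR\dot V_1\Theta-i\dot Y-t^{-1}[B,Y].$$
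When applied to $w$, each term is negligible. For the first this is (3.18), and for the second it follows from (2.3) and (3.16). For the last two it follows from (3.19), because $\nu<1$ and $B$ is bounded on $L^2$ and on $H^p$. By (3.19), the boundary terms $\|Yw\|$ are at most $CN^{\eta-\kappa}\ell^C$.

Combining the two ranges, we find for $t'\le t$
$$\big|\,\|\Pi(t)w(t)\|-\|\Pi(t')w(t')\|\,\big|\le CN^{-m-2\eta}\ell(t')^C .$$
We take $t'=t\wedge N^{-J}$ and add (3.9). The commutators in (3.9) and in $(3.14)_m$ are bounded by (3.17). The powers of $\ln N$ cost at most a factor $N^\eta$, and $(3.14)_m$ follows with $\delta=\eta$. \qed

We finally describe the behaviour of $w$ as $t\to0$.

\head{Proposition 3.4.}{\it Assume the equivalent conditions of Proposition 3.3, and let $v(t)=t^{-iB_+}w(t)$. Then
$$\|v(t)-w_+\|\le Ct^{(k\wedge2)/2}\ell^C.\eqno(3.20)$$
If $k<3/2$, then $v(t)\to w_+$ in $H^k$. If $k\ge3/2$, then $L(t)v(t)\to L(0)w_+$ in $H^{k-2}$. If $k=2$, then in addition
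$$\big|v(t)-w_+-(1-\tfrac12\Delta)^{-1}\big((V(t)-V(0))w_+\big)\big|_2\to0 .\eqno(3.21)$$}

\head{Proof.} Let $n=k\wedge2$ and $g=e^{i\Phi}w_+$. We first show that $\|w-g\|\le Ct^{n/2}\ell^C$. For $k<3/2$ this is (3.5). For $k\ge3/2$ we estimate (3.8) again, with $N\simeq t^{-1/2}$ and with $p,\eta$ as above. By (3.17) and (2.8), $\|g\|_{k,0}\le C\ell^C$, so that $\|\Theta(0)g\|\le CN^{-n}\ell^C$. By (2.10) and (3.15), $\|[\Theta,B]g\|$ satisfies the same bound. By (2.10) and (2.4),
$$\|(\Theta(s)-\Theta(0))g\|+\|s\dot\Theta g\|\le Ct^{\kappa-3/2}N^{\kappa-3+\eta}|g|_p\le CN^{\eta-\kappa}\ell^C .$$
Dyadic summation gives the bound on $w-g$.

Since $\widetilde B=B_1(|w|^2-|g|^2)$, the second estimate in (2.12) now gives $\|\widetilde B(t)w_+\|\le Ct^{n/2}\ell^C$. Together with
$$\|g(t)-t^{iB_+}w_+\|\le\int_0^tds\,s^{-1}\|\widetilde B(s)w_+\|,$$
this proves (3.20).

By $(3.14)_k$, (3.20) and (2.11), there is $\sigma>0$ such that
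$$\big|\,\|\Pi_N(t)v(t)\|-\|\Pi_N(0)w_+\|\,\big|\le C\big(N^{-k-\delta}\ell^C\wedge Nt^\sigma\big)\le CN^{-k-\delta/2}.\eqno(3.22)$$
The last bound is uniform in $t$. Lemma 2.2, part (2), then gives the two convergence statements.

Let $k=2$. We may decrease $\kappa$ so that $2<\kappa\le21/10$. Put $e=v-w_+$ and $h=L(t)v-L(0)w_+$, so that $\|h\|\to0$. Applying $1-\frac12\Delta$ to the function in (3.21) gives $h+(1-c)e+V(t)e$. It remains to show that $\|V(t)e\|\to0$.

Take $N\simeq t^{-1/2}$ and $q=\kappa-1+\eta$, so that $q\le(9/8)\wedge(2\kappa-3)$. We have
$$e=R\big(h+N^2e+(V(t)-V(0))w_+\big).$$
By (3.20) and (2.4),
$$|e|_{7/8}\le CN^{-9/8}\big(\ell^C+t^{\kappa-3/2}N^q\big)\le Ct^{9/16}\ell^C.\eqno(3.23)$$
For $M\ge2$, (2.5) expresses $P_MV$ as a sum of convolutions of $(\dot A_+)_t$ and $(\nabla A_+)_t$ with kernels obeying the bound (2.6). These two functions are bounded in $L^1$. With $s=25/48$, (2.2) therefore gives $\|P_MV\|_{s\to0}\le CM^{1/2}$. The same holds for $M=1$, since $P_1V$ is bounded. For $M\ge2$ we also have
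$$\|P_MV\|_{s+1\to0}\le C\|P_MV\|\le CM^{-1}t^{-3/2}.$$
Interpolation gives $\|P_MV\|_{7/8\to0}\le Ct^{-1/2}(Mt)^{-1/32}$. We use this bound for $Mt>1$ and the bound $CM^{1/2}$ otherwise, and we find $\|V(t)\|_{7/8\to0}\le Ct^{-1/2}$. By (3.23), $\|V(t)e\|\le Ct^{1/16}\ell^C\to0$. \qed

\section{Wave operators and asymptotics for $(u,A)$}

We now return to the original variables. Since $U(t)=M(t)D(t)FM(t)$, (1.5) and (1.3) give
$$\widetilde u(t)=M(t)^*F^*\overline w(1/t),\qquad(A-A_0)(t,x)=t^{-1}B_1(|w|^2)(1/t,x/t).\eqno(4.1)$$
In particular $\|\langle x\rangle^k\widetilde u(t)\|=|w(1/t)|_k$. We call a solution of (1.1), (1.3) on $[T,\infty)$, $T\ge1$, {\it slowly growing} if $w$ is. This means that for some $a>1/2$, $\widetilde u$ is continuous in $FH^a$ with norm $O(t^\eta)$ for every $\eta>0$.

\head{Proposition 4.1.}{\it Let $3/2<\kappa<5/2$, $(A_+,\dot A_+)\in E^\kappa$ and $1/2<k<\kappa$. Define $\HH^k$ by (1.9).

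(1) Let $Fu_+\in\HH^k$ and define $(u_a,A_a)$ by (1.8). There is $T\ge1$ such that (1.1), (1.3) has a unique slowly growing solution on $[T,\infty)$ with $\|u(t)-u_a(t)\|\to0$ as $t\to\infty$. It satisfies $\widetilde u\in\CC([T,\infty),FH^k)$. The time $T$ is uniform for $u_+$ bounded in $FH^a$, for any $a>1/2$. The modified wave operator $Fu_+\mapsto\widetilde u(t)$ is injective and continuous from bounded subsets of $\HH^k$ to $FH^k$.

(2) For some $\sigma>0$,
$$\|u(t)-u_a(t)\|\le Ct^{-(k\wedge2)/2}(1+\ln t)^C,\qquad\|A(t)-A_a(t)\|_\infty\le Ct^{-1-\sigma}.$$
As $t\to\infty$, the amplitude $z(t)=t^{-iB_+}D(t)^*M(t)^*u(t)$ satisfies
$$\begin{array}{ll}
z(t)\to Fu_+\ \hbox{ in }H^k&\hbox{if }k<3/2,\\[1mm]
L(1/t)z(t)\to L(0)Fu_+\ \hbox{ in }H^{k-2}&\hbox{if }k\ge3/2,\\[1mm]
z(t)-Fu_+-(1-\frac12\Delta)^{-1}\big((V(1/t)-V(0))Fu_+\big)\to0\ \hbox{ in }H^2&\hbox{if }k=2 .
\end{array}$$

(3) Conversely, let $(u,A)$ be a slowly growing solution with $\widetilde u(t)\in FH^k$ for some $t$. Then $\|u(t)-u_a(t)\|\to0$ for a unique $u_+$, and $Fu_+\in\HH^k$.}

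\head{Proof.} The operators $L(t)$ commute with complex conjugation, and $z(t)=\overline{v(1/t)}$. By (4.1), parts (1) and (3) are restatements of Propositions 3.2 and 3.3. Continuity with values in $FH^k$ follows from the continuity in Proposition 3.2, the uniformity of $(3.14)_k$ and Lemma 2.2, part (2). Part (2) follows from Proposition 3.4 and (3.12). \qed

\head{Corollary 4.1.}{\it Let $3/2\le k<\kappa$ and $u_+\in FH^k$. Let $(u,A)$ be the solution given by Proposition 4.1 for the exponents below $3/2$. If $Q=0$ or $Fu_+|_\Sigma=0$, then $\widetilde u\in\CC([T,\infty),FH^k)$. Otherwise $\widetilde u(t)\notin FH^{3/2}$ for every $t\ge T$.}

\head{Proof.} Let $f=Fu_+$. If $Qf\delta_\Sigma=0$, then $f\in\HH^k$, and part (1) applies. If $\widetilde u(t)\in FH^{3/2}$ for some $t$, then $f\in\HH^{3/2}$ by part (3), so that $Qf\delta_\Sigma\in H^{-1/2}$. Choose $\chi_n\in\CC_0^\infty((-1/2,1/2))$ with $\chi_n(0)=1$ and $\chi_n\to0$ in $H^{1/2}(\mathbb R)$. For every smooth $\psi$, the functions $\psi(x)\chi_n(|x|-1)$ tend to zero in $H^{1/2}(\mathbb R^3)$. Testing against them gives $Q\int_\Sigma f\psi\,d\sigma=0$. Hence $Qf|_\Sigma=0$. \qed

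The second alternative occurs for data in the Schwartz class. The statement that every $u_+\in FH^k$ produces a solution in $FH^k$, for all rapidly decreasing wave data, is therefore true for $1/2<k<3/2$ and false for every $k\ge3/2$. The two ways of avoiding the obstruction are weak forms of the support condition of I and of the low frequency condition of III.

\head{Remark 4.1.} Proposition 4.1 with $k=2$ applies to all the wave data allowed in III. Indeed, a weight larger than $2$ is used only to bound the right side of (2.7). Condition (3.60) of III implies that the data lie in $E^2$. Condition $(3.61)_\mu$ of III, in which $\mu>-1/4$, implies in addition that $G(0)=0$ and that $|\xi|^{j-\kappa}\nabla^jG\in L^2$ for $j\le2$ and $2\le\kappa\le9/4$. For these data $\HH^2=H^2$. The assumption $u_+\in FH^{k_+}$, $k_+>3$, of III is thus replaced by $u_+\in FH^2$, which is also necessary, and the $L^1$ conditions (2.16) of III are not needed. The solutions of III are slowly growing, so they are among those obtained here. For its smoother states, III also gives a second order approximation with a faster rate, which we do not rederive.

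\head{Remark 4.2.} For $k<3/2$ one also has $t^{-iB_+}F\widetilde u(t)\to Fu_+$ in $H^k$, which is the form of the asymptotics used in \cite{GVr}. In the variables of Section 3, this says that $v'=t^{-iB_+}U(-t)t^{iB_+}v$ tends to $w_+$ in $H^k$. Let $\Pi^0_N$ be the operator $\Pi_N$ for $V=0$, which commutes with $U(-t)$. By (2.17) with $a=k$, we have $\|v'-v\|\le Ct^{k/2}\ell^C$ and
$$\big|\,\|\Pi_N^0v'\|-\|\Pi_N^0v\|\,\big|\le C\ell^C\big(N^{-k-\ve}\wedge t^{k/2}\big)\le CN^{-k-\ve/2}.$$
Since $v\to w_+$ in $H^k$, Lemma 2.2 with $V=0$ gives the claim.

\head{Remark 4.3.} We do not treat $k\le1/2$. For $k<1/2$ the phase $B_+$ need not be bounded, since $B_+(0)=(4\pi)^{-1}\int_{|x|<1}|x|^{-1}|Fu_+|^2dx$. For $k\ge5/2$ we prove only the negative statement above. We do not claim that the weight on the wave data is optimal. As in III and \cite{GVr}, the solutions are constructed in a neighbourhood of $t=\infty$.

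\end{document}
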